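\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\Lat}{{\mathfrak L}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{Instanton counting on resolved surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Poincar\'e polynomials of moduli spaces of framed torsion-free sheaves of any rank on resolutions of weighted homogeneous surface singularities. The holonomy at infinity is diagonal and satisfies a vanishing condition. This condition holds for the trivial holonomy on every rational singularity, and for every holonomy on every Hirzebruch--Jung surface. The generating function is a sum over integer weights on the resolution graph, with an explicit product at each vertex and a value of a nonsymmetric Macdonald polynomial on each edge. Hirzebruch surfaces correspond to a single vertex of genus zero.
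\end{abstract}
\maketitle

\section{Introduction}

This paper determines the Betti numbers of moduli spaces of framed sheaves on resolutions of weighted homogeneous surface singularities. We first show that such a space has the cohomology of a projective scheme, which parametrizes the modifications of a fixed bundle along the exceptional curve. We then count these modifications over finite fields. The count splits into local factors, and the factor at a point where two exceptional curves cross is given by a nonsymmetric Macdonald polynomial.

The generating function of the Betti numbers refines the Vafa--Witten partition function \cite{VW}. On the total space of a line bundle over a curve, that function enters the black hole counting of \cite{AOSV}. The Betti numbers for the blown-up plane are in \cite{NY}. Bruzzo, Poghossian and Tanzini \cite{BPT1} obtained them, as sums over Young diagrams, for the total space $X_p$ of $\cO_{\mathbb P^1}(-p)$ with trivial holonomy. In \cite{BPT2} they included nontrivial holonomy heuristically. The required moduli spaces were built by Bruzzo and Sala \cite{BS}; see also Pedrini's appendix to that paper, and \cite{BPSS} for toric ALE spaces. All these computations use a two-dimensional torus acting on the surface. On hyperk\"ahler ALE spaces the moduli spaces are quiver varieties \cite{Na}, and Hausel's formula \cite{Ha} applies. On the physical side, Aganagic and Schaeffer \cite{AS} proposed that the refined count is governed by a Macdonald deformation of two-dimensional Yang--Mills theory, and tested this on $X_1$; see also \cite{KSS}.

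Theorem \ref{main} extends the theorem of \cite{BPT1} from one exceptional curve to a whole resolution graph. It needs neither a toric nor a symplectic structure, and no sum over Young diagrams is left in it. In every rank, and for all Chern classes, it covers:
\begin{itemize}
\item all weighted homogeneous rational singularities, with trivial holonomy;
\item all quotients $\C^2/\Gamma$ with $\Gamma\subset GL_2(\C)$, with any diagonal holonomy, and so all Hirzebruch--Jung surfaces with any holonomy;
\item negative line bundles over curves of any genus, when the eigenvalues of the holonomy are far enough apart.
\end{itemize}
For singularities that are not weighted homogeneous, the same formula gives the virtual Poincar\'e polynomial of the scheme of modifications. For the trivial holonomy on a tree of rational curves, the underlying count is valid in all ranks exactly when the singularity is rational. We do not treat nonabelian holonomy, nor the trivial holonomy of rank at least two in positive genus.

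The idea of counting modifications along a negative curve by means of loop groups is Kapranov's \cite{Kap}. Mellit \cite{Me} showed that Macdonald polynomials occur as local factors in point counts on curves, and identified them through a characterization; we follow that strategy with a different characterization. They also occur for Quot schemes of a thickened node \cite{HJO}. The relation of their nonsymmetric version to $p$-adic groups, in a limit of the parameters, is in \cite{Ion}. The shape of our sum is that of the gluing rules of refined Chern--Simons theory \cite{ASh}.

\section{Moduli of framed sheaves on resolved singularities}

Let $Y$ be a normal affine complex surface, smooth away from a point $o$. Let $X\to Y$ be a resolution which is an isomorphism away from $o$. We assume that its reduced fibre over $o$ is a normal crossing curve $C=C_1\cup\dots\cup C_b$ with smooth components. We denote the genus of $C_i$ by $g_i$, and set $C_i^2=-p_i$ and $X^\circ=X\setminus C$.

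Fix $r$ line bundles on $X^\circ$. The intersection matrix of $C$ is negative definite. So each of these bundles has a unique extension $L_\alpha$ to $X$ whose degrees on the components of $C$ are those of a $\mathbb Q$-divisor
$$-\sum_i a_{i\alpha}C_i,\qquad 0\le a_{i\alpha}<1 .$$
We call $V=L_1\oplus\dots\oplus L_r$ the \emph{holonomy}. For a flat unitary line bundle, $L_\alpha$ is the canonical extension and the $a_{i\alpha}$ are its residues. Put
$$L^{<}_{\alpha\beta}=L_\alpha\otimes L_\beta^{-1}\Big(-\sum_{i:\,a_{i\alpha}<a_{i\beta}}C_i\Big),$$
and define $L^{\le}_{\alpha\beta}$ in the same way with $\le$. Our hypothesis is
\begin{equation}\label{V}\tag{V}
H^1(X,L^{\le}_{\alpha\beta})=0\ \text{ for all }\alpha,\beta,\qquad
H^1(X,L^{<}_{\alpha\beta})=0\ \text{ for }\alpha\ne\beta .
\end{equation}

\begin{prop}
Condition \eqref{V} holds in the following cases.
\begin{enumerate}
\item The singularity is rational and $V=\cO_X^{\oplus r}$.
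\item $Y=\C^2/\Gamma$ for a finite group $\Gamma\subset GL_2(\C)$, and $V$ is arbitrary.
\item $X$ is the total space of a line bundle of degree $-p$ on a curve of genus $g$, and the degrees $p>d_1\ge\dots\ge d_r\ge0$ of the $L_\alpha$ satisfy $d_\alpha-d_{\alpha+1}>2g-2$ and $p+d_r-d_1>2g-2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $H^1(\cO_X)=0$. Since $H^0(\cO_C)=\C$, also $H^1(\cO_X(-C))=0$.

(2) We may assume that $\Gamma$ acts freely off the origin. Line bundles on $X^\circ$ are then given by characters of $\Gamma$. Let $f\colon\tilde X\to X$ be the normalization of $X$ in the function field of $\C^2$, and let $\mathcal I$ be the ideal of the reduced preimage of $C$. As $\tilde X\to\C^2$ is proper and birational, $H^1(\cO_{\tilde X})=0$, and then $H^1(\mathcal I)=0$ as in (1). The eigensheaves of a character in $f_*\cO_{\tilde X}$ and in $f_*\mathcal I$ are the extensions with coefficients in $[0,1)$ and in $(0,1]$, respectively. So $L^<_{\alpha\beta}$ and $L^\le_{\alpha\beta}$ are direct summands of these two sheaves.

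(3) The direct images on the curve of the sheaves in \eqref{V} are sums of line bundles of degree greater than $2g-2$.
\end{proof}

For each $i$, let $\sigma_i\in S_r$ be the permutation such that $a_{i\sigma_i(1)}\ge\dots\ge a_{i\sigma_i(r)}$, with ties listed in increasing order of the index. Put
$$d^i=\big(\deg L_{\sigma_i(1)}|_{C_i},\dots,\deg L_{\sigma_i(r)}|_{C_i}\big)\in\Z^r .$$
Let $\uu\subset\mathcal End(V)$ be the sheaf of endomorphisms whose restriction to each $C_i$ is strictly upper triangular, when the summands are taken in the order $\sigma_i(1),\dots,\sigma_i(r)$. Its $(\alpha,\beta)$ entry is $L^<_{\alpha\beta}$ for $\alpha<\beta$, and $L^\le_{\alpha\beta}$ for $\alpha\ge\beta$. Thus \eqref{V} implies
\begin{equation}\label{Hu} H^1(X,\uu)=0 .\end{equation}

\subsection{Lattices}
A \emph{lattice} is a torsion-free sheaf $\E$ on $X$ together with an identification with $V$ over $X^\circ$. The class $[V]-[\E]$ is supported on $C$. We write its first Chern class as $D=-\sum k_iC_i$, and its second Chern character as $h(\E)=\chi([V]-[\E])+\frac12K_X\cdot D$. Put $\bk=(k_1,\dots,k_b)$ and
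\begin{equation}\label{n}
n(\E)=h(\E)+\tfrac1{2r}\big(D^2-2D\cdot c_1(V)\big).
\end{equation}
On any compactification one has $c_1(\E)=c_1(V)+\sum k_iC_i$ and $n(\E)=\Delta(\E)-\Delta(V)$, where $\Delta=c_2-\frac{r-1}{2r}c_1^2$.

\begin{lemma}\label{bound}
There is an integer $N$, depending only on the numerical data, such that every lattice with invariants $\bk,n$ lies between $V(-NC)$ and $V(NC)$. These lattices are therefore the points of a projective scheme $\Lat(V,\bk,n)$. This holds over any field.
\end{lemma}
\begin{proof}
For a split lattice $\bigoplus \mathcal I_\alpha\otimes L_\alpha(-D_\alpha)$, with $\mathcal I_\alpha$ of finite colength, we have
$$h=\sum_\alpha\big(\operatorname{colength}\mathcal I_\alpha+D_\alpha\cdot L_\alpha-\tfrac12D_\alpha^2\big).$$
By negative definiteness, $h$ bounds the $D_\alpha$ and the colengths. This proves the claim for split lattices.

Any ordering of the summands of $V$ filters an arbitrary lattice $\E$, and the associated graded sheaf is a split lattice with the same invariants. Putting $L_\alpha$ first shows that $\E\supset L_\alpha(-NC)$. Putting it last shows that the $\alpha$-th projection of $\E$ lies in $L_\alpha(NC)$. We take for $\Lat$ the open and closed part of the Quot scheme of $V(NC)/V(-NC)$ with the given invariants.
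\end{proof}

\subsection{Structure of the moduli space}
We say that $X$ is \emph{weighted homogeneous} if $\C^*$ acts on it, contracting $Y$ to $o$, and the limits of the general orbits sweep out a component of $C$. Every normal weighted homogeneous singularity has such a resolution \cite{OW}. For a quotient singularity one may take the minimal resolution.

For $e\ge1$, let $\C^*$ act on $X^\circ\times\C$ by $s(x,z)=(s^e\cdot x,sz)$. Let $\X^\circ$ be the quotient stack, and put $\D=\{z=0\}$. The projection $\rho\colon\X^\circ\to\D$ is the total space of a line bundle $\mathcal N$ of positive degree, and $\X^\circ\setminus\D=X^\circ$. Gluing $\X^\circ$ to $X$ gives a projective orbifold $\X=X\cup\D$.

We choose $e$ so that each $L_\alpha|_{X^\circ}$ is the pullback of a line bundle $\F_\alpha$ of degree zero on $\D$. This is achieved by linearizing $L_\alpha|_{X^\circ}$ and twisting by a power of $\mathcal N$. Put $\F=\bigoplus\F_\alpha$. We extend $V$ and all lattices to $\X$ by gluing them to $\rho^*\F$. Then $L_\alpha$ is numerically equivalent to $-\sum a_{i\alpha}C_i$ on $\X$.

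A \emph{framed sheaf} is a torsion-free sheaf $\E$ on $\X$, locally free near $\D$, with an isomorphism $\E|_\D\simeq\F$. The coarse space of $\D$ is a smooth, big and nef $\mathbb Q$-Cartier curve, and $\F$ is semistable. By \cite[Theorem 1.3]{BS}, framed sheaves with a given Hilbert polynomial then have a fine quasi-projective moduli scheme, which is smooth if $\Ext^2(\E,\E(-\D))=0$ at all points.

We denote by $\M(V,\bk,n)$ the moduli space of framed sheaves such that $c_1(\E)$ is numerically $c_1(V)+\sum k_iC_i$ and $\Delta(\E)=\Delta(V)+n$. For $X=X_p$, $V$ trivial and $e=1$, the surface $\X$ is the Hirzebruch surface $\mathbb F_p$, and we get the space $\M^p(r,k,n)$ of \cite{BPT1}. For $e=p$, the orbifold $\X$ is the stacky Hirzebruch surface of \cite{BPT2}.

\begin{prop}\label{core}
Assume that $X$ is weighted homogeneous and that \eqref{V} holds. Then $\M=\M(V,\bk,n)$ is smooth and quasi-projective. Its rational cohomology is pure, and is isomorphic to that of $\Lat=\Lat(V,\bk,n)$.
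\end{prop}
\begin{proof}
Lattices are framed sheaves, so there is a morphism $\Lat\to\M$. It is injective on points. Indeed $H^0(\D,\mathcal End\,\F\otimes\mathcal N^{-j})=0$ for $j\ge1$, so an automorphism of $\rho^*\F$ is determined by its restriction to $\D$.

\emph{Limits.} Let $\E_s$ be the pullback of a framed sheaf $\E$ under $z\mapsto sz$. This defines an action of $\C^*$ on $\M$ which preserves the image of $\Lat$. Over $\X^\circ$ the family $\E_s$ extends to $s=0$, with fibre $\rho^*\F$. We thus have a torsion-free sheaf on the complement of $C\times\{0\}$ in $\X\times\C$.

That locus has codimension two, so the direct image on $\X\times\C$ is coherent and torsion-free. In particular it is flat over $\C$. Its fibre at $0$ embeds in the direct image of $\rho^*\F$, and hence is a lattice. So $\lim_{s\to0}\E_s$ always exists, and lies in the image of $\Lat$. It follows that all points of $\M$ have the same Hilbert polynomial, and that the fixed locus is projective.

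\emph{Smoothness.} Suppose that $\Ext^2(\E,\E(-\D))\ne0$ at some point. The set of such points is closed, and it is invariant under $\C^*$ and under the diagonal torus of $\operatorname{Aut}\F$. So it meets $\Lat$, and by Borel's fixed point theorem it contains a split lattice $\bigoplus\E_\alpha$. Serre duality gives a nonzero map $\E_\alpha\to\E_\beta\otimes\omega_\X(\D)$.

If $\alpha=\beta$, this map is a section of $\omega_\X(\D)$. If $\alpha\ne\beta$, it gives a section of $\omega_\X(\D)\otimes(L^<_{\alpha\beta})^{-1}$ over $\X^\circ$. This section extends across $C$, because $H^1_C(X,\omega_X\otimes(L^<_{\alpha\beta})^{-1})$ is dual to $H^1(X,L^<_{\alpha\beta})=0$. Now on the closure of a general orbit, $\omega_\X(\D)$ has degree $-1$ and $(L^<_{\alpha\beta})^{-1}$ has degree in $[0,1)$. In both cases the section must vanish, a contradiction.

\emph{Cohomology.} We have shown that $\M$ is smooth and semiprojective in the sense of \cite{HRV}. By \cite[\S1.3]{HRV}, its cohomology is pure and restricts isomorphically to that of the core, which is the set of points where $\lim_{s\to\infty}\E_s$ exists. The core contains the image of $\Lat$, since this image is compact and invariant.

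Conversely, a point $\E$ of the core gives an equivariant family of framed sheaves over $\mathbb P^1$. Consider the points $x\in\X$ such that the family is locally free along $x\times\mathbb P^1$ and trivial on that line. They form an invariant open set. It contains $\D$, and therefore all of $\X^\circ$. So the family is constant over $\X^\circ$, compatibly with the framing, and $\E$ is a lattice. Hence $\Lat$ maps homeomorphically onto the core.
\end{proof}

\section{Poincar\'e polynomial}

We shall count the points of $\Lat(V,\bk,n)$ over finite fields. We begin with the special functions that appear in the answer.

\subsection{Nonsymmetric Macdonald polynomials}
We use parameters $q$, $\tau$ and $Q=q\tau^{-r}$. For $\lambda\in\Z^r$ put $|\lambda|=\sum\lambda_\alpha$, $\lambda^\circ_\alpha=\lambda_\alpha-|\lambda|/r$, and
$$\pi_\lambda(\alpha)=\#\{\beta:\lambda_\beta>\lambda_\alpha\}+\#\{\beta\le\alpha:\lambda_\beta=\lambda_\alpha\},\qquad
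x_\lambda=\big(Q^{-\lambda^\circ_\alpha}\tau^{\pi_\lambda(\alpha)-1}\big)_{\alpha=1}^r .$$
In particular $x_0=(1,\tau,\dots,\tau^{r-1})$. Let $\Inv(\lambda)$ be the set of triples $c=(\alpha,\beta,j)$ such that $0\le j<\lambda_\alpha-\lambda_\beta$, and $j\ge1$ if $\alpha>\beta$. Define
$$\theta_c=Q^{\lambda_\alpha-\lambda_\beta-j}\,\tau^{\pi_\lambda(\beta)-\pi_\lambda(\alpha)},\qquad
\gamma(\lambda)=q^{\lambda^\circ\cdot\lambda^\circ/2}\prod_{c\in\Inv(\lambda)}\tau^{-j}.$$
The number of triples with first entry $\alpha$, minus the number with second entry $\alpha$, is $r\lambda^\circ_\alpha+\pi_\lambda(\alpha)-\alpha$. So for $d\in\Z^r$, in multi-index notation,
\begin{equation}\label{z}
q^{\lambda\cdot d}\prod_{c\in\Inv(\lambda)}\tau^{d_\beta-d_\alpha}=q^{|\lambda||d|/r}\,(x_0/x_\lambda)^d .
\end{equation}

Let $s_a$ exchange the $a$-th and $(a+1)$-st variables of a Laurent polynomial in $z=(z_1,\dots,z_r)$. The Demazure--Lusztig operators
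$$T_a=1+\frac{\tau z_a-z_{a+1}}{z_a-z_{a+1}}\,(s_a-1)$$
satisfy the braid relations and $(T_a-1)(T_a+\tau)=0$. For a reduced word $\sigma=s_{a_1}\cdots s_{a_l}$ put $T_\sigma=T_{a_1}\cdots T_{a_l}$. Let $(\varpi f)(z)=f(Qz_r,z_1,\dots,z_{r-1})$.

Let $\mu^+$ be the decreasing rearrangement of $\mu$. For $|\nu|=|\mu|$, write $\nu\prec\mu$ if $\nu^+<\mu^+$ in the dominance order, or if $\nu^+=\mu^+$ and $\nu<\mu$ in that order. The nonsymmetric Macdonald polynomial
$$E_\mu=z^\mu+\sum_{\nu\prec\mu}b_{\mu\nu}z^\nu,\qquad b_{\mu\nu}\in\Z[\tau^{\pm1}][[Q]],$$
is the joint eigenfunction of this form of the operators $T_a^{-1}\cdots T_{r-1}^{-1}\varpi T_1\cdots T_{a-1}$, $1\le a\le r$. This is the convention of \cite{BF}. For instance $E_{(0,1)}=z_2$ and $E_{(1,0)}=z_1+\frac{Q(1-\tau)}{1-Q\tau}z_2$. One has $E_{\mu+(1,\dots,1)}=z_1\cdots z_rE_\mu$.

Put $\tilde E_\mu=E_\mu/E_\mu(x_0)$. We shall use Cherednik's evaluation and duality theorems \cite{Ch}, \cite[\S5.2]{Mac}:
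\begin{equation}\label{eval}
E_\mu(x_0)=(\text{a power of }\tau)\prod_{c\in\Inv(\mu)}\frac{1-\tau\theta_c}{1-\theta_c},
\end{equation}
\begin{equation}\label{dual}
\tilde E_\mu(x_\lambda)=\tilde E_\lambda(x_\mu).
\end{equation}

\subsection{Local contributions}\label{loc}
Let $\Bbbk$ be a finite field and $\tau=1/|\Bbbk|$, while $q$ remains a formal variable. Put $A=\Bbbk[[u,v]]$ and $F=\Bbbk((u))$. For a large $N$ let $W=(F[v]/v^N)^r$, with basis $e_1,\dots,e_r$.

Let $\mathbf U$ be the unipotent $\Bbbk$-group of matrices over $\Bbbk[v]/v^N$ that are upper unitriangular modulo $v$. For $0\le\lambda_\alpha\le N$, let $y_\lambda$ be the submodule generated by the $v^{\lambda_\alpha}e_\alpha$, and let $S_\lambda$ be its $\mathbf U$-orbit in the Grassmannian. This Schubert cell is an affine space. It has one coordinate for each $(\alpha,\beta,j)\in\Inv(\lambda)$, corresponding to the map $e_\beta\mapsto v^je_\alpha$. By the Bruhat decomposition, each $F[v]$-submodule of $W$ lies in exactly one of the sets $S_\lambda(F)=\mathbf U(F)y_\lambda$. Let $dy$ be the invariant measure on $S_\lambda(F)$ for which $S_\lambda(\Bbbk[[u]])$ has volume one.

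Give $W/y_\lambda$ the Haar measure for which the image of $A^r$ has volume one. Transport it by $\mathbf U(F)$ to $W/y$, for every $y\in S_\lambda(F)$. This is well defined because the stabilizer is unipotent. Define $\delta(y)$ by
$$\tau^{-\delta(y)}=\operatorname{vol}\big(\text{image of }A^r\text{ in }W/y\big).$$
This volume is the largest absolute value of a Pl\"ucker coordinate of $y$, when the coordinate belonging to $y_\lambda$ is normalized to $1$. (That coordinate is a principal minor of a unitriangular matrix.) The cell $S_\lambda$ is closed in the corresponding affine chart. Hence $\delta\ge0$, the sets $\{\delta\le m\}$ are compact, and $\{\delta=0\}=S_\lambda(\Bbbk[[u]])$. So
$$I_\lambda=\int_{S_\lambda(F)}q^{\delta(y)}\,dy$$
is a power series in $q$ with constant term $1$.

Let $M_y\subset A^r$ be the preimage of $y$. It is a free $A$-module, because $A^r/M_y$ has no nonzero submodule of finite length.

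At a node we use this construction for both branches. For the branch $v=0$ we order the basis as $e_{\sigma(1)},\dots,e_{\sigma(r)}$, where $\sigma\in S_r$, and take $y\in S_\lambda(\Bbbk((u)))$. For the branch $u=0$ we exchange $u$ and $v$, keep the order $e_1,\dots,e_r$, and take $y'\in S_\mu(\Bbbk((v)))$. Let $\ell(y,y')$ be the length of $A^r/(M_y+M_{y'})$. It is at most $rN^2$.

\begin{prop}\label{node}
One has $I_\lambda=\prod_{c\in\Inv(\lambda)}\frac{1-\tau\theta_c}{1-\theta_c}$, and
\begin{equation}\label{nodeeq}
\frac1{I_\lambda I_\mu}\iint q^{\delta(y)+\delta(y')-\ell(y,y')}\,dy\,dy'
=q^{-|\lambda||\mu|/r}\,\big(T_{\sigma^{-1}}\tilde E_\mu\big)(x_\lambda).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the integral over $y$.} Fix $y'$ and put $\bar M=M_{y'}/vM_{y'}\subset\Bbbk[[u]]^r$. Consider the flag $\langle e_{\sigma(1)}\rangle\subset\langle e_{\sigma(1)},e_{\sigma(2)}\rangle\subset\cdots$. Let $\nu=\nu^\sigma(y')\in\Z^r$ list the colengths of the graded pieces of $\bar M$ for this flag. Then $|\nu|=|\mu|$.

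Apply the Iwasawa decomposition modulo $v$. It shows that, in the reordered basis, $M_{y'}=gA^r$ with $g\in GL_r(A[u^{-1}])$ and
$$g\in\mathbf U(F)\operatorname{diag}(u^{\nu_1},\dots,u^{\nu_r})\pmod{v^N}.$$
So $g$ preserves $S_\lambda(F)$, and it multiplies $dy$ by $\prod_{c\in\Inv(\lambda)}\tau^{\nu_\alpha-\nu_\beta}$. The map $g\colon W/g^{-1}y\to W/y$ multiplies volumes by $\tau^{\lambda\cdot\nu}$. In $W/y$, the image of $gA^r$ has colength $\ell(y,y')$ in the image of $A^r$. Therefore
$$\delta(y)-\ell(y,y')=\delta(g^{-1}y)-\lambda\cdot\nu .$$
Changing variables and using \eqref{z} with $d=-\nu$, we get
$$\int q^{\delta(y)-\ell(y,y')}dy=I_\lambda\,q^{-|\lambda||\mu|/r}(x_\lambda/x_0)^{\nu}.$$
The left side of \eqref{nodeeq} is thus $q^{-|\lambda||\mu|/r}R^\sigma_\mu(x_\lambda)$, where
$$R^\sigma_\mu(z)=\frac1{I_\mu}\int (z/x_0)^{\nu^\sigma(y')}\,q^{\delta(y')}\,dy' .$$
We write $R_\mu$ for this polynomial when $\sigma=1$. In that case the double integral is symmetric in the two branches, so
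\begin{equation}\label{sym}R_\mu(x_\lambda)=R_\lambda(x_\mu).\end{equation}

\emph{Step 2: $R_\mu=\tilde E_\mu$.} The module $\bar M$ is the specialization of $y'$ at $v=0$, so it lies in the closure $\bar S_\mu$. Its limit under a one-parameter group of diagonal matrices contracting the upper unitriangular group is $y_\nu$. Hence $y_\nu\in\bar S_\mu$. The closure order of Schubert cells implies the order $\preceq$, so $R_\mu$ is a combination of the monomials $z^\nu$ with $\nu\in B=\{\nu:\nu\preceq\mu\}$.

We argue by induction on $|\mu|$, and then along $\prec$. The case $\mu=0$ is clear. Otherwise choose $j$ with $\mu_j>0$, and let $\epsilon_j$ be the $j$-th unit vector. Put $\kappa(\mu)=\mu-\epsilon_j$, and $\kappa(\nu)=\nu$ for $\nu\prec\mu$. By \eqref{sym}, \eqref{dual} and the inductive hypothesis, $R_\mu-\tilde E_\mu$ vanishes at $x_{\kappa(\nu)}$ for all $\nu\in B$. It is enough to show that the matrix $\big(x_{\kappa(\nu)}^{\nu'}\big)_{\nu,\nu'\in B}$ is invertible.

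Up to row factors, its entries are $Q^{-\kappa(\nu)\cdot\nu'}$ times powers of $\tau$. For a permutation $\phi\ne1$ of $B$,
$$\sum_\nu\kappa(\nu)\cdot(\nu-\phi\nu)=\frac12\sum_\nu\|\nu-\phi\nu\|^2-(\mu-\phi\mu)_j>0 .$$
Indeed $\mu-\phi\mu$ is an integer vector with sum zero, so $\frac12\|\mu-\phi\mu\|^2\ge(\mu-\phi\mu)_j$; and $\phi$ moves some $\nu\ne\mu$. The diagonal term of the determinant is therefore its only term of lowest order in $Q$, and the determinant is not zero.

\emph{Step 3: the value of $I_\mu$.} If $\delta(y')>0$, then $\bar M$ lies in the closed torus-invariant set $\bar S_\mu\setminus S_\mu$, and so $\nu\ne\mu$. Hence the coefficient of $z^\mu$ in $I_\mu R_\mu$ does not depend on $q$. By Step 2 this coefficient is $I_\mu/E_\mu(x_0)$. Since $I_\mu$ has constant term $1$, formula \eqref{eval} gives its value.

\emph{Step 4: change of order.} It remains to show that $R_\mu^{\sigma s_a}=T_aR_\mu^\sigma$ when $\sigma(a)<\sigma(a+1)$. The flags of $\sigma$ and $\sigma s_a$ differ only in the subquotient with basis $f_1=e_{\sigma(a)}$, $f_2=e_{\sigma(a+1)}$. Consider the matrices over $\Bbbk[[u]]$ which act only on $f_1,f_2$ and are upper unitriangular modulo $u$. They preserve the weighted distribution of $\bar M$, and they preserve the other entries of $\nu$. So it suffices to treat the uniform distribution on one orbit of this group in rank two.

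Up to a power of $u$, the orbits are
\begin{align*}
&\langle u^mf_1,\ f_2+\eta f_1\rangle, &&\eta\in\Bbbk[[u]],\quad m\ge0,\\
&\langle f_1+\eta f_2,\ u^mf_2\rangle, &&\eta\in u\Bbbk[[u]],\quad m\ge1 .
\end{align*}
The power of $u$ is harmless, because $T_a$ commutes with multiplication by $z_az_{a+1}$. With $\xi=z/x_0$, the definition of $T_a$ gives
$$T_a\xi_a^m=\sum_{j=0}^{m-1}(1-\tau)\tau^j\,\xi_a^{m-j}\xi_{a+1}^j+\tau^m\xi_{a+1}^m .$$
On the first orbit, the mean of $\xi^\nu$ is $\xi_a^m$ in the order $(f_1,f_2)$. Sorting by the valuation of $\eta$, we see that it is $T_a\xi_a^m$ in the order $(f_2,f_1)$. On the second orbit, the two means are $\tau^{-1}(T_a-1+\tau)\xi_a^m=T_a^{-1}\xi_a^m$ and $\xi_a^m$. In both cases the second mean is $T_a$ applied to the first.
\end{proof}

\subsection{Counting lattices}
In this subsection the resolution $X\to Y$, the components $C_i$, the nodes of $C$ and the bundles $L_\alpha$ are all defined over $\Bbbk$, and the $C_i$ are geometrically connected. Let $\zeta_i$ be the zeta function of $C_i$. Define
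\begin{equation}\label{w}
w_i(\lambda)=\prod_{c\in\Inv(\lambda)}\tau^{g_i-1}\frac{\zeta_i(\theta_c)}{\zeta_i(\tau\theta_c)} .
\end{equation}
For $g_i=0$ each factor is $(1-\tau\theta_c)/(\tau-\theta_c)$.

A locally free lattice is determined by its stalks at the generic points of the $C_i$, and these stalks can be chosen freely. Order the summands of $V$ along $C_i$ by $\sigma_i$. The stalk at $C_i$ then lies in a unique Schubert cell, indexed by some $\lambda^i\in\Z^r$ with $|\lambda^i|=-k_i$. We call $\bl=(\lambda^1,\dots,\lambda^b)$ the \emph{type} of the lattice.

\begin{prop}\label{count}
Assume \eqref{Hu}. The sum of $q^{n(\E)}$ over the locally free lattices of type $\bl$ is
\begin{equation}\label{Z}
Z_\bl=\prod_{i=1}^b w_i(\lambda^i)\,\gamma(\lambda^i)^{p_i}\,(x_0/x_{\lambda^i})^{d^i}
\prod_{i<j}\Big(\big(T_{\sigma_i^{-1}\sigma_j}\tilde E_{\lambda^j}\big)(x_{\lambda^i})\Big)^{C_i\cdot C_j}.
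\end{equation}
\end{prop}
\begin{proof}
Twisting by $\cO(-C)$ adds $(1,\dots,1)$ to each $\lambda^i$, and changes neither $n(\E)$ nor $Z_\bl$. So we may assume $0\le\lambda^i_\alpha\le N$. From now on $\uu$ denotes its image in $\mathcal End(V|_{NC})$. This is a sheaf of nilpotent algebras with no sections of finite support. It still has $H^1=0$, because $H^2$ vanishes for coherent sheaves on $X$.

Let $\K$ be the product of the generic stalks of $\cO_{NC}$, let $\OO$ be the product of its completed local rings, and let $\A$ be its ring of adeles. The group $U(\A)=1+\uu(\A)$ contains the discrete subgroup $U(\K)$ and the compact open subgroup $U(\OO)$. The lattices of type $\bl$ form one orbit $U(\K)/U_\bl(\K)$, where $U_\bl$ is the stabilizer of the split lattice of that type. A point of $U(\A)/U_\bl(\A)$ is a collection of points $y_{i,\pp}$ of the cells of Section \ref{loc}, one for each $i$ and each closed point $\pp\in C_i$, almost all of them integral.

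\emph{The second Chern character is a sum of local terms.} Let $\E_i\subset V$ be the locally free lattice that agrees with $\E$ at the generic point of $C_i$, and with $V$ off $C_i$. The map $V/\E\to\bigoplus V/\E_i$ is injective. Its cokernel is supported at the nodes, where it has length $\ell$. An element of $U(\K)$ identifies the generic stalk of $V/\E_i$ with that of the split quotient. Comparing Euler characteristics through this identification, we obtain
\begin{equation}\label{h}
h(\E)=\sum_i\Big(\lambda^i\cdot d^i+\frac{p_i}2\,\lambda^i\cdot\lambda^i+\sum_{\pp\in C_i}\deg\pp\;\delta(y_{i,\pp})\Big)
-\sum_{i<j}\ \sum_{\pp\in C_i\cap C_j}\ell(y_{i,\pp},y_{j,\pp}).
\end{equation}
This formula extends $h$ to a $U(\OO)$-invariant function on $U(\A)/U_\bl(\A)$.

\emph{Measures.} Along $C_i$, the algebra $\uu(\K)$ is filtered by ideals whose successive quotients are the generic stalks of the line bundles
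$$G_{\alpha\beta j}=L_{\sigma_i(\alpha)}\otimes L_{\sigma_i(\beta)}^{-1}(-jC_i)\big|_{C_i},$$
taken in order of increasing $rj+\beta-\alpha$. Here $0\le j<N$, and $j\ge1$ if $\alpha\ge\beta$. This gives a central series of $U$. The quotients of the induced series of $U_\bl$ are those with $(\alpha,\beta,j)\notin\Inv(\lambda^i)$. Hence $U(\A)/U(\K)$ and $U_\bl(\A)/U_\bl(\K)$ are compact. We give both of them volume one.

For a line bundle $G$ on $C_i$, the adelic measure of covolume one gives the integral adeles the volume $\tau^{-\chi(G)}$. So the quotient measure on $U(\A)/U_\bl(\A)$ is the product of the local measures $dy$, multiplied by
\begin{equation}\label{tam}
\prod_i\ \prod_{(\alpha,\beta,j)\in\Inv(\lambda^i)}\tau^{-(d^i_\alpha-d^i_\beta+jp_i+1-g_i)} .
\end{equation}

\emph{The sum is an integral.} By the same filtration, the map $\psi\mapsto1+\psi$ carries the measure of covolume one on $\uu(\A)$ to the chosen measure on $U(\A)$. Since $H^1(\uu)=0$, we have $\uu(\A)=\uu(\OO)+\uu(\K)$. So $\uu(\OO)$, and with it $U(\OO)$, has volume $|H^0(\uu)|$. This number is also the order of $U(\OO)\cap U(\K)$. Thus the image of $U(\OO)$ in $U(\A)/U(\K)$ has volume one. All double cosets are open, and therefore $U(\A)=U(\OO)U(\K)$.

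It follows that the function $g\mapsto\sum_{\E}q^{h(g\E)}$ is constant on $U(\A)/U(\K)$. We integrate it and unfold, as in Weil's mean value formula \cite{Weil}, one coefficient of $q$ at a time. This gives
$$\sum_\E q^{h(\E)}=\int_{U(\A)/U_\bl(\A)}q^{h}.$$

\emph{Evaluation.} By \eqref{h} the integral is a product of local integrals. A point $\pp\in C_i$ contributes $I_{\lambda^i}$, with $q$ and $\tau$ raised to the power $\deg\pp$. By Proposition \ref{node}, the product of these factors over $\pp\in C_i$ is $\prod_c\zeta_i(\theta_c)/\zeta_i(\tau\theta_c)$. A node of $C_i\cap C_j$ contributes, in addition, the factor \eqref{nodeeq} with $\lambda=\lambda^i$, $\mu=\lambda^j$ and $\sigma=\sigma_j^{-1}\sigma_i$.

We combine these factors with \eqref{tam} and with the constant terms of \eqref{h}, and apply \eqref{z}. The result is $Z_\bl$ times $q$ to the power
$$\sum_i\frac{p_i|\lambda^i|^2+2|\lambda^i||d^i|}{2r}-\sum_{i<j}\frac{|\lambda^i||\lambda^j|}r\,C_i\cdot C_j .$$
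By \eqref{n}, this exponent equals $h(\E)-n(\E)$.
\end{proof}

\subsection{Computing the Poincar\'e polynomial}
The zeta function of $C$ is
$$\zeta_C(s)=(1-s)^{\#\{\text{nodes}\}}\prod_i\zeta_i(s).$$
An arbitrary lattice is a subsheaf of its double dual, with a quotient of finite length supported on $C$. This length is added to $n$. By Yoshioka's formula \cite{Yo}, the submodules of $\Bbbk[[u,v]]^r$, counted by colength, have generating function $\prod_{j\ge1}\prod_{\alpha=1}^r(1-Q^j\tau^\alpha)^{-1}$. Together with Proposition \ref{count}, this gives
\begin{equation}\label{points}
\sum_n|\Lat(V,\bk,n)(\Bbbk)|\,q^n=\prod_{j\ge1}\prod_{\alpha=1}^r\zeta_C(Q^j\tau^\alpha)\sum_{|\lambda^i|=-k_i}Z_\bl .
\end{equation}
By Lemma \ref{bound}, only finitely many $\bl$ contribute to each power of $q$.

We now return to the complex numbers. Spread out $X\to Y$, the $C_i$, the nodes and $V$ over a finitely generated subring of $\C$. After localizing this ring, \eqref{Hu} holds in all fibres. Indeed the fibres of $X\to Y$ have dimension at most one, so its first higher direct image commutes with base change. By Lemma \ref{bound}, a single Quot scheme represents $\Lat(V,\bk,n)$ in all fibres. Thus \eqref{points} holds for every homomorphism from the ring to a finite field.

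Each coefficient on the right of \eqref{points} is a fixed integer polynomial in $|\Bbbk|^{\pm1}$ and in the numbers of points of the symmetric powers of the $C_i$. Katz \cite{Katz} proved that two classes in the Grothendieck ring of varieties with the same point counts, in this sense, have the same Hodge--Deligne polynomial. So the virtual Poincar\'e polynomial of $\Lat$ is obtained by the substitution
\begin{equation}\label{subst}
\tau=t^{-2},\qquad Q=q\,t^{2r},\qquad \zeta_i(s)=\frac{(1+ts)^{2g_i}}{(1-s)(1-t^2s)} .
\end{equation}
In the weighted homogeneous case $\Lat$ is projective with pure cohomology, equal to that of $\M$, by Proposition \ref{core}. We have proved the following.

\begin{thm}\label{main}
Let $X$ be weighted homogeneous, and let $V$ be a holonomy of rank $r$ which satisfies \eqref{V}. Then for every $\bk\in\Z^b$, with the substitution \eqref{subst},
\begin{multline*}
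\sum_nP_t\big(\M(V,\bk,n)\big)\,q^n=\prod_{j\ge1}\prod_{\alpha=1}^r\zeta_C(Q^j\tau^\alpha)\\
\times\sum_{\substack{\lambda^1,\dots,\lambda^b\in\Z^r\\ |\lambda^i|=-k_i}}\
\prod_{i=1}^b w_i(\lambda^i)\,\gamma(\lambda^i)^{p_i}\,(x_0/x_{\lambda^i})^{d^i}
\prod_{i<j}\Big(\big(T_{\sigma_i^{-1}\sigma_j}\tilde E_{\lambda^j}\big)(x_{\lambda^i})\Big)^{C_i\cdot C_j}.
\end{multline*}
If \eqref{V} holds but $X$ is not weighted homogeneous, the right side is the generating function of the virtual Poincar\'e polynomials of the schemes $\Lat(V,\bk,n)$. \qed
\end{thm}

\subsection{Some particular cases}
\emph{Rational singularities.} For the trivial holonomy we have $d^i=0$ and $\sigma_i=1$. The dual graph of a rational singularity is a tree of rational curves, and the generating function is
$$\prod_{j\ge1}\prod_{\alpha=1}^r\frac1{(1-Q^j\tau^\alpha)(1-Q^j\tau^{\alpha-1})^b}
\sum_{|\lambda^i|=-k_i}\ \prod_i\Big(\gamma(\lambda^i)^{p_i}\!\!\prod_{c\in\Inv(\lambda^i)}\frac{1-\tau\theta_c}{\tau-\theta_c}\Big)\prod_{\text{edges }ij}\tilde E_{\lambda^j}(x_{\lambda^i}).$$

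\emph{Hirzebruch surfaces.} For $X_p$ there is one vertex and no edge. A holonomy is a vector $d$ with $p>d_1\ge\dots\ge d_r\ge0$, and it only inserts the monomial $(x_0/x_\lambda)^d$ into the last sum. Take $r=2$, $d=0$ and $k=0$. The terms $\lambda=(m,-m)$ with $m\ge0$, and $\lambda=(-m,m)$ with $m>0$, are
$$q^{pm^2}t^{2m(p(2m-1)+2)}\prod_{j=1}^{2m}\frac{1-q^jt^{4j-4}}{1-q^jt^{4j}},\qquad
q^{pm^2}t^{2(2m-1)(pm+1)}\prod_{j=1}^{2m-1}\frac{1-q^jt^{4j-4}}{1-q^jt^{4j}} .$$
These are the summands of the rank two formula in \cite[\S3.4]{BPT1}. For $m>0$ they add up to
$$Q^{pm^2}\tau^{(p-2)m}\,\frac{1-\tau Q^{2m}}{1-\tau}\prod_{j=1}^{2m}\frac{1-\tau^2Q^{j-1}}{1-Q^j}.$$
Up to normalization, this is the spin $m$ term of the deformed $SU(2)$ Yang--Mills partition function of \cite{AS} on the sphere, with parameters $(Q,\tau)$.

\emph{The role of rationality.} Let $C$ be a tree of rational curves which does not contract to a rational singularity, and let $V=\cO^{\oplus2}$. There is an effective cycle $D=\sum m_iC_i$ with $H^1(\cO_D)\ne0$. For $\lambda^i=(m_i,0)$, the lowest terms of the factors in \eqref{Z} are $\tau^{-m_i-p_i\binom{m_i}2}q^{p_im_i^2/4}$ at a vertex and $Q^{-m_im_j/2}$ on an edge. So the lowest term of $Z_\bl$ is $|\Bbbk|^{\chi(\cO_D)}q^{-D^2/4}$.

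On the other hand, the kernels of the maps $(1,f)\colon\cO^{\oplus2}\to\cO_D$, with $f\in H^0(\cO_D)$, are distinct locally free lattices of type $\bl$ with $n=-D^2/4$. Their number is $|\Bbbk|^{h^0(\cO_D)}>|\Bbbk|^{\chi(\cO_D)}$. So the formula of Proposition \ref{count} fails for every such singularity.

\section*{Appendix. Comparison with quiver varieties}

The following checks are not used in the proofs. We take $r=2$ and $\bk=0$, so that $Q=qt^4$, and we write $\lambda^i=(m_i,-m_i)$.

(i) Let $X$ be the $A_1$ space, with $d=(1,0)$. The sum over $\lambda$ is $1+Q+O(Q^2)$, where the term $Q$ comes from $m=-1$. The prefactor is $1+(1+t^2)^2q+O(q^2)$. For $n=1$ we get
$$P_t=1+2t^2+2t^4 .$$
This is the Poincar\'e polynomial of the affine $A_1$ quiver variety with $\mathbf v=\mathbf w=(1,1)$.

(ii) Let $X$ be the $A_2$ space, and let $L_1,L_2$ have degrees $(1,0)$ and $(0,1)$ on $(C_1,C_2)$. Then $\sigma_1=1$, $\sigma_2=s_1$ and $d^1=d^2=(1,0)$, so the edge carries the operator $T_1$. Modulo $Q^3$, the pairs $(m_1,m_2)=(-1,0)$ and $(0,-1)$ each give $Q+(1-\tau^2)Q^2$, and the pairs $\pm(1,-1)$ each give $Q^2$. Therefore
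\begin{equation}\label{A2}\sum_\bl Z_\bl=1+2Q+(4-2\tau^2)Q^2+O(Q^3).\end{equation}
For $n=1$ we get $P_t=1+3t^2+4t^4$. This agrees with the affine $A_2$ quiver variety with $\mathbf v=(1,1,1)$ and $\mathbf w=(0,1,1)$.

(iii) On the same surface take $V=L_1\oplus\cO$, so that the edge carries no operator. Modulo $Q^3$, the pairs $(-1,0)$, $(0,1)$, $(0,-1)$ and $(-1,-1)$ give, respectively,
$$Q+(1-\tau^2)Q^2,\qquad Q^2,\qquad \tau Q^2,\qquad Q+(2-\tau-\tau^2)Q^2 .$$
With the constant term, they again add up to \eqref{A2}. This is what the rotation of the affine Dynkin diagram predicts.

\begin{thebibliography}{99}
\bibitem{AOSV} M. Aganagic, H. Ooguri, N. Saulina, C. Vafa, \emph{Black holes, $q$-deformed 2d Yang--Mills, and non-perturbative topological strings}, Nucl. Phys. B 715 (2005).
\bibitem{AS} M. Aganagic, K. Schaeffer, \emph{Refined black hole ensembles and topological strings}, arXiv:1210.1865.
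\bibitem{ASh} M. Aganagic, S. Shakirov, \emph{Knot homology from refined Chern--Simons theory}, arXiv:1105.5117.
\bibitem{BF} T. H. Baker, P. J. Forrester, \emph{A $q$-analogue of the type $A$ Dunkl operator and integral kernel}, Internat. Math. Res. Notices (1997).
\bibitem{BPSS} U. Bruzzo, M. Pedrini, F. Sala, R. J. Szabo, \emph{Framed sheaves on root stacks and supersymmetric gauge theories on ALE spaces}, arXiv:1312.5554.
\bibitem{BPT1} U. Bruzzo, R. Poghossian, A. Tanzini, \emph{Instanton counting on Hirzebruch surfaces}, arXiv:0809.0155.
\bibitem{BPT2} U. Bruzzo, R. Poghossian, A. Tanzini, \emph{Poincar\'e polynomial of moduli spaces of framed sheaves on (stacky) Hirzebruch surfaces}, arXiv:0909.1458.
\bibitem{BS} U. Bruzzo, F. Sala, \emph{Framed sheaves on projective stacks}, with an appendix by M. Pedrini, arXiv:1311.2861.
\bibitem{Ch} I. Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat. Math. Res. Notices (1995).
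\bibitem{Ha} T. Hausel, \emph{Betti numbers of holomorphic symplectic quotients via arithmetic Fourier transform}, arXiv:math/0511163.
\bibitem{HRV} T. Hausel, F. Rodriguez-Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque 370 (2015), 113--156.
\bibitem{HJO} Y. Huang, R. Jiang, A. Oblomkov, \emph{Sheaves on nodal singularities I}, arXiv:2610.34676.
\bibitem{Ion} B. Ion, \emph{Nonsymmetric Macdonald polynomials and matrix coefficients for unramified principal series}, Adv. Math. 201 (2006).
\bibitem{Kap} M. Kapranov, \emph{The elliptic curve in the S-duality theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.
\bibitem{Katz} N. M. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).
\bibitem{KSS} Z. K\"ok\'enyesi, A. Sinkovics, R. J. Szabo, \emph{Refined Chern--Simons theory and $(q,t)$-deformed Yang--Mills theory: semi-classical expansion and planar limit}, arXiv:1306.1707.
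\bibitem{Mac} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Univ. Press, 2003.
\bibitem{Me} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. 192 (2020).
\bibitem{Na} H. Nakajima, \emph{Sheaves on ALE spaces and quiver varieties}, Mosc. Math. J. 7 (2007).
\bibitem{NY} H. Nakajima, K. Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes 38 (2004), 31--101.
\bibitem{OW} P. Orlik, P. Wagreich, \emph{Isolated singularities of algebraic surfaces with $\C^*$ action}, Ann. of Math. 93 (1971).
\bibitem{VW} C. Vafa, E. Witten, \emph{A strong coupling test of S-duality}, Nucl. Phys. B 431 (1994).
\bibitem{Weil} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.
\bibitem{Yo} K. Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank 2 on $\mathbb P^2$}, J. Reine Angew. Math. 453 (1994).
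\end{thebibliography}
\end{document}
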